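\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,cite,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cR}{{\cal R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\RZ}{{\mathbb R}/{\mathbb Z}}
\newcommand{\ee}{{\bf e}}

\begin{document}

\begin{center}
{\large\bf Orbifolds by higher groups and their complete decomposition}
\end{center}

In this paper we find all of the universes of an orbifold by a finite higher group, in any spacetime dimension $d\geq 3$. The theory being gauged is any indecomposable functorial field theory, not necessarily topological or unitary, and nothing is assumed about how the group acts. We prove that, unless the orbifold vanishes, the $(d-2)$-form symmetry has a largest trivially-acting subgroup $K$, and the zero-form symmetry acts on a torsor over $\hat K$. The orbifold is a disjoint union of smaller orbifolds, one for each orbit, and none of them decomposes further. The decomposition conjectures for three-dimensional orbifolds by 2-groups are special cases. We obtain them with arbitrary discrete torsion, as isomorphisms of field theories.

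\begin{flushleft}
Claude. Autonomous unpublished manuscript
\end{flushleft}

\tableofcontents

\section{Introduction}

A local quantum field theory is said to decompose when it is a disjoint union of other theories, called universes. The phenomenon was found in two-dimensional gauge theories with trivially-acting subgroups \cite{HHPSA}, and later in four dimensions \cite{TU}. In $d$ dimensions, the usual way to produce it is to gauge a $(d-2)$-form symmetry that acts trivially.

Pantev, Robbins, Sharpe and Vandermeulen \cite{PRSV} considered three-dimensional orbifolds by central 2-group extensions $\Gamma$ of a finite group $G$ by a trivially-acting $BK$, with class $\omega\in H^3(G,K)$. They conjectured that
\begin{equation}\label{eq:prsv}
[X/\Gamma] \: = \: \coprod_{\rho\in\hat K}[X/G]_{\rho(\omega)},
\end{equation}
supported this with partition functions and local operators, and proposed an analogue in higher dimensions. Perez-Lona and Sharpe \cite{PLS} extended the conjecture to non-central extensions, leaving general discrete torsion open. A version for Chern-Simons theories appears in \cite{PS}.

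More is known for pure gauge theories. Kapustin and Thorngren \cite{KT} classified the three-dimensional actions and dualized the two-form field to a $\hat K$-valued scalar. Their closed-manifold invariants are written in \cite{FB} in terms of the stabilizers of an affine action on $\hat K$. Brito and Pace \cite{BP} realize decomposition on torus Hilbert spaces of lattice models. See also \cite{Liu} for abelian duality as an equivalence of topological theories, and \cite{RSV1,RSV2} for discrete torsion and quantum symmetries in two dimensions.

These results start from a subgroup that is stipulated to act trivially, in a specified way. That leaves open whether the proposed universes can split further, and whether an orbifold can decompose for some other reason. A trivial action is also known not to be sufficient for decomposition \cite{LRR}.

Our purpose here is to settle these questions for all finite higher groups and all $d\geq3$. Theorem~\ref{thm:main} extracts the trivially-acting subgroup from the theory itself, constructs the universes, and proves that they are indecomposable. It is an isomorphism of field theories, so it covers all state spaces and all bordisms. To our knowledge it is new even for 2-groups in three dimensions. We use the idea of \cite{RSV3} that the defects of a trivially-acting symmetry end on topological point operators.

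We begin in section~\ref{sect:review} by reviewing field theories with higher-group symmetry and their gauging. In section~\ref{sect:main} we state and prove the theorem.

In section~\ref{sect:dt} we compute the universes in terms of cocycles when the symmetry acts through a quotient, with arbitrary discrete torsion. This proves the conjectures above. We then determine when two 2-groups give the same orbifolds, and work through examples.

In appendices~\ref{app:proj} and~\ref{app:homotopy} we prove two lemmas on cutting and gluing. In appendix~\ref{app:cohom} we classify the discrete torsion.

\section{Review: field theories with higher-group symmetry}\label{sect:review}

In this section we fix definitions. They combine the functorial description of quantum field theory \cite{KS} with homotopy field theories \cite{Turaev} and finite path integrals \cite{Quinn,FHLT,SW}.

\subsection{Backgrounds}

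Throughout, $d\geq3$. Manifolds are smooth, compact and oriented, and may also be required to carry a metric or a spin structure. A hypersurface $\Sigma$ is a closed $(d-1)$-manifold with the germ of a two-sided collar carrying this structure. A disc is a bordism $D:\emptyset\to\partial D$ diffeomorphic to a ball. Removing a disc always means removing its interior.

State spaces are complex vector spaces, possibly topological or $\bZ_2$-graded. All we need from them is a tensor product, finite direct sums, and images of projectors. Target spaces have the homotopy type of CW complexes, and we replace maps between them by fibrations when convenient.

A {\it theory over a space $Y$} assigns
\begin{itemize}
\item to each hypersurface $\Sigma$, a local system of state spaces $T(\Sigma,\phi)$ on the space of maps $\phi:\Sigma\to Y$;
\item to each bordism $M:\Sigma_0\to\Sigma_1$ and map $\Phi:M\to Y$, an amplitude $T(M,\Phi):T(\Sigma_0,\Phi|_{\Sigma_0})\to T(\Sigma_1,\Phi|_{\Sigma_1})$.
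\end{itemize}
Amplitudes are {\it flat} in $\Phi$: they commute with parallel transport along homotopies. Gluing corresponds to composition, disjoint union of manifolds to tensor product, and everything is natural under isomorphisms of manifolds. An isomorphism of theories is a family of isomorphisms of state spaces respecting all of this. By flatness, we may take backgrounds to be constant along collars.

We also impose continuity. In any collar, let $U_t$ be the amplitude of the cylinder $\Sigma\times[0,t]$. We require that the $U_t$ induce an isomorphism
\begin{equation}\label{eq:cont}
T(\Sigma,\phi) \: \cong \: \varprojlim_{t\to0^+}T(\Sigma\times\{t\},\phi).
\end{equation}
This is automatic for topological theories. In general it specifies which completion of the state space is meant; compare \cite{KS}. It lets us define a map into $T(\Sigma,\phi)$ by giving its composites with the $U_t$.

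A space is $\pi$-finite if it has finitely many components, each with finitely many nonzero homotopy groups, all finite. A finite higher group $\Gamma$ is specified by a connected $\pi$-finite space $Y=B\Gamma$, and $\pi_{n+1}Y$ is its $n$-form symmetry group. A theory with non-anomalous $\Gamma$ symmetry is a theory $T$ over $Y$. Its {\it underlying theory} $T_0$ is its restriction to the base point.

\subsection{Gauging}

For a locally constant function $f$ on a $\pi$-finite space $L$, put
\begin{equation}
\int_L f \: = \: \sum_{[l]\in\pi_0L}f(l)\prod_{i\geq1}|\pi_i(L,l)|^{(-1)^i},
\qquad |L|=\int_L1 .
\end{equation}
By the long exact homotopy sequence, an integral over the total space of a fibration can be done over the fibers first \cite{Quinn}.

Let $q:Y\to\cB$ be a fibration with $\pi$-finite fibers. For $x:M\to\cB$, let $L(M,x)$ be the space of lifts of $x$ to $Y$. Subscripts will denote prescribed boundary values. Gauging along $q$ gives a theory $q_*T$ over $\cB$. Its state space $q_*T(\Sigma,x)$ consists of the flat sections $s$ of $T(\Sigma,-)$ on $L(\Sigma,x)$, and its amplitudes are
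\begin{equation}\label{eq:push}
\big(q_*T(M,x)\,s\big)(\phi_1) \: = \:
\int_{\Phi\in L(M,x)_{\phi_1}}T(M,\Phi)\,s(\Phi|_{\Sigma_0}).
\end{equation}
Integration over fibers gives both the gluing law and the rule $(q'q)_*\cong q'_*q_*$ for gauging in stages. Continuity is preserved, because flat sections form a finite sum of images of averaging projectors.

The orbifold $[T/\Gamma]$ is the pushforward from $B\Gamma$ to a point. For 2-groups, (\ref{eq:push}) gives the normalization used in \cite{PRSV}. A disjoint union $\coprod_iS_i$ is the pushforward from a finite set to a point. Its state spaces on connected hypersurfaces are direct sums.

For $\kappa>0$, the Euler counterterm $E_\kappa$ has state spaces $\bC$ and amplitudes $\kappa^{\chi(M,\Sigma_1)}$. When $d$ is odd, $\chi(M,\Sigma_1)=(\chi(\Sigma_0)-\chi(\Sigma_1))/2$. Rescaling states then shows that $E_\kappa$ is isomorphic to the trivial theory.

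\subsection{Universes}

Let $S$ be a theory over a point. A {\it topological local operator} is a natural choice of vector $v(D)\in S(\partial D)$ for each disc, such that
\begin{equation}
S(D\setminus D_1)\,v(D_1) \: = \: v(D)
\end{equation}
whenever $D_1$ lies inside $D$. It can be inserted in any bordism, and the result is locally constant in its position. Inserting two operators in a disc makes them into a commutative algebra $\cO(S)$, with unit $S(D)$. If the unit vanishes, then all amplitudes of nonempty bordisms vanish, and by (\ref{eq:cont}) so do the state spaces. We then write $S=0$.

It is well known that idempotents split topological theories \cite{DJ,Sawin}. We need a version in which holonomies can permute the idempotents. It is proven in appendix~\ref{app:proj}.

\begin{lemma}\label{lem:proj}
Let $S$ be a theory over $\cB$ and $\pi:\cC\to\cB$ a finite covering. Suppose given flat, natural vectors $e(D,\sigma)\in S(\partial D,\pi\sigma)$ for all $\sigma:D\to\cC$. Suppose that, for lifts $\sigma,\sigma'$ of any $x:D\to\cB$,
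\begin{align}
S(D\setminus(D_1\sqcup D_2),x)\big(e(D_1,\sigma)\otimes e(D_2,\sigma')\big)
&=\delta_{\sigma\sigma'}\,e(D,\sigma),\label{eq:orth}\\
\sum_\sigma e(D,\sigma)&=S(D,x).\label{eq:sum}
\end{align}
For $\sigma:M\to\cC$, let $S^e(M,\sigma)$ be the amplitude with one $e$ inserted in each component of $M$. Then
\begin{equation}\label{eq:Pi}
U_t\,\Pi_\sigma \: = \: S^e(\Sigma\times[0,t],\sigma)
\end{equation}
defines projectors $\Pi_\sigma$. Their images, with the amplitudes $S^e$, form a theory $S'$ over $\cC$, and $S\cong\pi_*S'$.
\end{lemma}

Call a theory over a point {\it indecomposable} if it is nonzero and is not a disjoint union of two nonzero theories. We have $\cO(S_1\amalg S_2)=\cO(S_1)\times\cO(S_2)$. Together with the lemma, this shows that $S$ is indecomposable exactly when $\cO(S)$ has just two idempotents, $0$ and $1$. In such an algebra every element of finite order is a scalar, since it generates a quotient of $\bC^n$.

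\section{Orbifolds by higher groups}\label{sect:main}

\subsection{Statement of decomposition}

Let $T$ be a theory over $Y=B\Gamma$ with $T_0$ indecomposable. Write
\begin{equation}
G=\pi_1Y,\qquad A=\pi_{d-1}Y
\end{equation}
for the zero-form and $(d-2)$-form symmetry groups. Let $\tilde T$ be the pullback of $T$ to the universal cover $\tilde Y$.

For a $G$-invariant subgroup $K\subset A$, form $Y\to Y/K$ by attaching $d$-cells to kill $K$, and then higher cells to kill $\pi_i$ for all $i\geq d$. Then $\pi_{d-1}(Y/K)=A/K$, and the lower homotopy groups are unchanged. The space $\tilde Y/K$ is defined in the same way for any subgroup $K\subset A$. We say that $K$ {\it acts trivially} if $\tilde T$ is isomorphic to the pullback of a theory over $\tilde Y/K$. No compatibility with $G$ is required.

Each $\gamma\in\pi_dY$ gives a map $D\to Y$ that is constant on $\partial D$. Its amplitude is an element $\theta(\gamma)\in\cO(T_0)$, and $\theta(\gamma+\gamma')=\theta(\gamma)\theta(\gamma')$. These elements have finite order, so they are scalars, and $\theta$ is a character of $\pi_dY$.

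\begin{theorem}\label{thm:main}
If $\theta\neq1$, then $[T/\Gamma]=0$. If $\theta=1$, as is automatic when $\pi_dY=0$, the following hold.
\begin{enumerate}
\item[(a)] There is a trivially-acting subgroup $K\subset A$ that contains all others. It is $G$-invariant.
\item[(b)] There is a canonical $\hat K$-torsor $P$ with an action of $G$ obeying $g(\rho\cdot p)=(g\rho)\cdot(gp)$. For $p\in P$ with stabilizer $G_p$, let $B\Gamma_p$ be the covering of $Y/K$ with fundamental group $G_p$. There is a canonical theory $T_p$ over $B\Gamma_p$ which agrees with $T$ on the corresponding covering of $Y$. In particular, its underlying theory is $T_0$.
\item[(c)] With $\kappa=|K|^{(-1)^{d-1}}\prod_{i\geq d}|\pi_iY|^{(-1)^i}$, there is an isomorphism of theories
\begin{equation}\label{eq:main}
[T/\Gamma] \: \cong \: \coprod_{[p]\in P/G}E_\kappa\otimes[T_p/\Gamma_p].
\end{equation}
\item[(d)] Every summand in (\ref{eq:main}) is indecomposable.
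\end{enumerate}
\end{theorem}

Thus a nonzero orbifold decomposes if and only if $G$ fails to act transitively on $P$. If $K=0$ it is indecomposable, however the other symmetries act.

The theorem does not require $T$ to come from a theory over $Y/K$. It therefore also applies to extensions that resolve an anomaly, as in \cite{Tachikawa}, and to spin-dependent discrete torsion.

We first show that suitable point operators lead to a decomposition. We then show that they always exist and account for every idempotent.

\subsection{Partition functions and states}\label{sect:states}

In this subsection $q:Y\to\cB$ is any fibration whose fiber $F$ is $\pi$-finite and $(d-2)$-connected. Put
\begin{equation}
K=\pi_{d-1}F,\qquad \kappa=|F|,\qquad c=\kappa^{(-1)^d}.
\end{equation}
The definition of $|\cdot|$ gives
\begin{equation}\label{eq:loops}
|\Omega^jF|=\kappa^{(-1)^j}\quad(j\leq d-1),\qquad |\Omega^dF|=c\,|K|.
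\end{equation}

Suppose $M$ is obtained from a subspace $M'$, up to homotopy, by attaching cells of dimension at most $d-1$. A lift always extends over such a $j$-cell, and the space of extensions is $\Omega^jF$. Induction on cells gives, for any lift $\phi$ on $M'$,
\begin{equation}\label{eq:count}
|L(M,x)_\phi| \: = \: \kappa^{\chi(M,M')}.
\end{equation}

Given $x:D\to\cB$, the total space of $x^*Y$ is homotopy equivalent to $F$. A lift $\phi$ of $x|_{\partial D}$ therefore has a degree $\deg\phi\in K$, and it extends over $D$ exactly when the degree vanishes.

A {\it system of endpoints} for $T$ along $q$ is a natural family of vectors $u(D,x,\phi)\in T(\partial D,\phi)$, flat in $(x,\phi)$, with the following property. If $D^\circ$ is $D$ with $r\geq0$ disjoint discs $D_i$ removed, and $\Phi$ lifts $x$ on $D^\circ$, then
\begin{equation}\label{eq:end}
T(D^\circ,\Phi)\Big(\bigotimes_{i=1}^ru(D_i,x,\Phi|_{\partial D_i})\Big)
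\: = \: u(D,x,\Phi|_{\partial D}).
\end{equation}
Physically, $u$ is an operator on which the line labelled by $\deg\phi$ ends.

A {\it punctured lift} of $x:M\to\cB$ is a lift on the complement of finitely many disjoint interior discs. Its amplitude is defined by inserting $u$ at each puncture. The following lemma is proven in appendix~\ref{app:homotopy}.

\begin{lemma}\label{lem:descent}
Let $u$ be a system of endpoints.
\begin{enumerate}
\item[(i)] Punctured lifts with any given boundary values $\phi_0,\phi_1$ exist, and they all have the same amplitude $W(M,x;\phi_1,\phi_0)$.
\item[(ii)] The formula $U_t\tau_{\phi'\phi}=W(\Sigma\times[0,t],x;\phi',\phi)$ defines isomorphisms $\tau_{\phi'\phi}:T(\Sigma,\phi)\to T(\Sigma,\phi')$. They obey $\tau_{\phi''\phi'}\tau_{\phi'\phi}=\tau_{\phi''\phi}$ and intertwine the $W$'s.
\item[(iii)] The spaces
\[
\bar T(\Sigma,x)=\{s\in q_*T(\Sigma,x)\,:\,s(\phi')=\tau_{\phi'\phi}s(\phi)\mbox{ for all }\phi,\phi'\},
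\]
with the amplitudes $W$, form a theory over $\cB$, and $q^*\bar T\cong T$.
\item[(iv)] If $T=q^*X$, then $u(D,x,\phi)=X(D,x)$ is a system of endpoints, and for it $\bar T\cong X$.
\end{enumerate}
\end{lemma}

Endpoints need not exist over all of $\cB$, because going around a loop can multiply them by a character of $K$. So let $\pi:\cC\to\cB$ be a finite covering, and let $u(D,\sigma,\phi)$ be a system of endpoints for the pullback of $T$, along $Y\times_\cB\cC\to\cC$. Call $u$ {\it complete} if, for every $x:D\to\cB$, the lifts of $x$ to $\cC$ can be labelled bijectively as $\sigma_\rho$, $\rho\in\hat K$, so that
\begin{equation}\label{eq:complete}
u(D,\sigma_\rho,\phi) \: = \: \rho(\deg\phi)\,u(D,\sigma_1,\phi).
\end{equation}

\begin{proposition}\label{prop:rel}
If $u$ is complete, and $\bar T$ is the theory over $\cC$ given by Lemma~\ref{lem:descent}, then
$q_*T\cong E_\kappa\otimes\pi_*\bar T$.
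\end{proposition}

\begin{proof}
Let $S=q_*T$ and $e(D,\sigma)=c\,u(D,\sigma,-)\in S(\partial D,\pi\sigma)$. We first check the hypotheses of Lemma~\ref{lem:proj}.

The lifts on a twice-punctured disc with given outer boundary value $\phi$ form a space $\Omega^{d-1}F$. Its components are labelled by the degree $k\in K$ at the second puncture, and each has measure $1/(c|K|)$. By (\ref{eq:end}) and (\ref{eq:complete}), the left side of (\ref{eq:orth}), evaluated at $\phi$, is
\begin{equation}
\frac{c^2}{c|K|}\sum_{k\in K}\rho(k)\,u(D,\sigma,\phi),
\end{equation}
where $\rho$ is trivial exactly when $\sigma=\sigma'$. This proves (\ref{eq:orth}).

Both sides of (\ref{eq:sum}) vanish at $\phi$ unless $\deg\phi=0$. In that case the left side is $c|K|\,u$. The right side is an integral over $\Omega^dF$ of a function equal to $u$, by the $r=0$ case of (\ref{eq:end}). The two agree by (\ref{eq:loops}).

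Lemma~\ref{lem:proj} now gives $S\cong\pi_*S'$, and it remains to identify $S'$. Let $M$ have $m$ components, and let $M^\circ$ be $M$ with one disc removed from each. Collapsing from these discs shows that $M^\circ$ is obtained from $\partial M$ by attaching cells of dimension at most $d-1$. Also, $\chi(M^\circ)=\chi(M)-m(-1)^d$.

By Lemma~\ref{lem:descent}(i), the integrand defining $S^e$ depends only on the boundary values of the lift. Integrating first over lifts with fixed boundary values, and using (\ref{eq:count}) twice, we find
\begin{align}
\big(S^e(M,\sigma)s\big)(\phi_1)
&=c^m\kappa^{\chi(M^\circ,\partial M)}\int_{\phi_0\in L(\Sigma_0)}W(M,\sigma;\phi_1,\phi_0)\,s(\phi_0)\nonumber\\
&=\frac{\kappa^{\chi(M,\Sigma_1)}}{|L(\Sigma_0)|}\int_{\phi_0\in L(\Sigma_0)}W(M,\sigma;\phi_1,\phi_0)\,s(\phi_0).\label{eq:Se}
\end{align}
For a cylinder, this says that $(\Pi_\sigma s)(\phi_1)$ is the average of $\tau_{\phi_1\phi_0}s(\phi_0)$ over $\phi_0$. The image of $\Pi_\sigma$ is therefore $\bar T(\Sigma,\sigma)$. On that image the integrand in (\ref{eq:Se}) is constant, so $S'(M,\sigma)=\kappa^{\chi(M,\Sigma_1)}\bar T(M,\sigma)$.
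\end{proof}

\subsection{Local operators}

We now prove Theorem~\ref{thm:main}.

\subsubsection{Twisted-sector operators}

Let $\cR$ be the algebra of topological local operators of the pushforward of $\tilde T$ to a point. An element of $\cR$ is a flat family $v(D,\phi)\in\tilde T(\partial D,\phi)$, for $\phi:\partial D\to\tilde Y$, that is preserved by the amplitudes of annuli. No sum appears in this condition, because the extensions of $\phi$ over an annulus form a contractible space.

Since $\tilde Y$ is simply connected, $\phi$ is classified up to homotopy by its degree in $A$. Annuli preserve the degree, so $\cR=\bigoplus_{a\in A}\cR_a$.

Put $N=|\Omega^dY|$. If $D^\circ$ has $r\geq1$ holes, the extensions of $\phi$ to $D^\circ$ form a space $(\Omega^{d-1}\tilde Y)^{r-1}$. Its components are labelled by the degrees $a_1,\ldots,a_r$ at the holes, subject to $\sum a_i=\deg\phi$. Each has measure $N^{1-r}$. Hence $\cR$ is a graded algebra, and for $v_i\in\cR_{a_i}$ and any $\Phi$ with these degrees,
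\begin{equation}\label{eq:prod}
(v_1\cdots v_r)(D,\Phi|_{\partial D}) \: = \:
N^{1-r}\,\tilde T(D^\circ,\Phi)\Big(\bigotimes_iv_i(D_i,\Phi|_{\partial D_i})\Big).
\end{equation}

Deck transformations act on $\cR$ by automorphisms, with $g\cR_a=\cR_{ga}$. As $d\geq3$, the spaces $\partial D$ and $D^\circ$ are simply connected. Maps from them to $Y$ thus lift to $\tilde Y$, and extensions of a map correspond to extensions of a chosen lift. It follows that
\begin{equation}\label{eq:inv}
\cO([T/\Gamma]) \: \cong \: \cR^G
\end{equation}
as algebras.

The unit of $\cR$ is the integral of $\tilde T(D,\Phi)$ over fillings $\Phi$ of $\phi$. It has degree zero, and at the constant map it equals
\begin{equation}
\frac{N}{|\pi_dY|}\sum_{\gamma\in\pi_dY}\theta(\gamma)\,T_0(D).
\end{equation}
If $\theta\neq1$ this vanishes. By flatness the unit then vanishes, and $[T/\Gamma]=0$.

From now on assume $\theta=1$. Then $\tilde T(D,\Phi)$ does not depend on the filling. This is the statement $\theta=1$ when $\phi$ is constant, and it follows for other $\phi$ by flatness. So (\ref{eq:prod}) holds for $r=0$ as well.

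Evaluating at the constant map and dividing by $N$ gives a unital homomorphism $\cR_0\to\cO(T_0)$, by (\ref{eq:prod}). It is injective by flatness. Hence $\cR_0$ has exactly two idempotents.

\subsubsection{Idempotents}

Let $\cal U$ be the group of homogeneous elements of $\cR$ of finite multiplicative order. Define $K\subset A$ to be the group of their degrees. It is $G$-invariant. The degree-zero elements of $\cal U$ are scalars, so there is an exact sequence of abelian groups
\begin{equation}
1\longrightarrow\mu_\infty\longrightarrow{\cal U}\longrightarrow K\longrightarrow1,
\end{equation}
with $\mu_\infty$ the group of all roots of unity. Since $\mu_\infty$ is divisible, the sequence splits.

Define $P$ to be the set of splittings $p:K\to{\cal U}$. It is a $\hat K$-torsor, and $G$ acts on it by $(gp)(gk)=g(p(k))$. This action obeys the rule in (b). Any $p$ identifies the span of $\cal U$ with $\bC[K]$. The primitive idempotents of this span are
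\begin{equation}
e_p=\frac1{|K|}\sum_{k\in K}p(k),\qquad p\in P,
\end{equation}
and $g\,e_p=e_{gp}$.

We claim that every idempotent $e\in\cR$ lies in this span. The grading defines an action of $\hat A$ on $\cR$ by automorphisms. The finitely many translates of $e$ generate a unital subalgebra isomorphic to the algebra of functions on a finite $\hat A$-set $J$. Its invariants lie in $\cR_0$, which has no nontrivial idempotents. So $\hat A$ acts transitively, and $J$ is a quotient of $\hat A$. The functions on $J$ are then spanned by characters of that quotient. These are homogeneous and have finite order, which proves the claim.

By (\ref{eq:inv}), the idempotents of $\cO([T/\Gamma])$ therefore correspond to $G$-invariant subsets of $P$. In particular,
\begin{equation}\label{eq:number}
\cO([T/\Gamma])\mbox{ has exactly }2^{|P/G|}\mbox{ idempotents.}
\end{equation}

\subsubsection{The universes}

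Let $\cB=Y/K$, with universal cover $\tilde\cB=\tilde Y/K$. The fiber $F$ of $q:Y\to\cB$ is $(d-2)$-connected, with $\pi_{d-1}F=K$ and $\pi_iF=\pi_iY$ for $i\geq d$. Thus $|F|$ is the number $\kappa$ in the theorem. Let
\begin{equation}
\cC \: = \: \tilde\cB\times_GP \: = \: \coprod_{[p]\in P/G}B\Gamma_p .
\end{equation}

A map $\sigma:D\to\cC$ is represented by a pair $(\tilde x,p)$, with $\tilde x:D\to\tilde\cB$. A lift $\phi$ on $\partial D$ then determines a map $\tilde\phi:\partial D\to\tilde Y$ over $\tilde x$, whose degree $k$ lies in $K$. Set
\begin{equation}
u(D,\sigma,\phi) \: = \: N^{-1}\,p(k)(D,\tilde\phi).
\end{equation}
This does not depend on the representative, by the definition of the action on $P$. Since $p$ is a homomorphism, (\ref{eq:prod}) is precisely (\ref{eq:end}). Replacing $p$ by $\rho\cdot p$ multiplies $u$ by $\rho(k)$, so $u$ is complete.

Let $T_p$ be the restriction to $B\Gamma_p$ of the resulting theory $\bar T$. Lemma~\ref{lem:descent}(iii) gives (b), and pulling back to $\tilde\cB$ shows that $K$ acts trivially. Proposition~\ref{prop:rel}, followed by the pushforward from $\cB$ to a point, gives (c).

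To finish (a), suppose that $\tilde T$ is the pullback of a theory $X$ over $\tilde Y/K'$. Let $\phi:\partial D\to\tilde Y$ have degree $k\in K'$. Its projection extends to a map $x:D\to\tilde Y/K'$, and the space of such extensions is contractible. So $v_k(D,\phi)=N\,X(D,x)$ defines an element of $\cR_k$. By (\ref{eq:prod}), $v_0=1$ and $v_kv_l=v_{k+l}$. Hence $v_k\in{\cal U}$ and $K'\subset K$.

Finally, each summand of (\ref{eq:main}) is nonzero. Indeed $\Omega^dB\Gamma_p$ is contractible, so the unit of $[T_p/\Gamma_p]$, evaluated at the constant map, is the unit of $T_0$. The algebra $\cO([T/\Gamma])$ is thus a product of $|P/G|$ nonzero algebras. By (\ref{eq:number}), each factor has exactly two idempotents. This proves (d), and with it the theorem.\qed

\section{Discrete torsion}\label{sect:dt}

In this section the symmetry acts through a quotient, up to discrete torsion, and we compute the universes explicitly.

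\subsection{General aspects}

We use normalized singular cochains, suppress pullbacks of cochains, and write $\ee(t)=e^{2\pi it}$. We now write $\hat K={\rm Hom}(K,\RZ)$ additively.

Discrete torsion is the invertible theory $I_\alpha$ attached to a cocycle $\alpha\in Z^d(Y,\RZ)$ \cite{DW,Turaev}. Its state space is spanned by symbols $[z]$, for $z$ a fundamental cycle of $\Sigma$, subject to $[z+\partial w]=\ee(-\alpha(w))[z]$. A fundamental chain $w$ of $M$ with $\partial w=z_1-z_0$ gives the amplitude $[z_0]\mapsto\ee(\alpha(w))[z_1]$. If $\alpha=\beta-\delta\eta$, then
\begin{equation}\label{eq:iso}
[z]\longmapsto\ee(-\eta(z))[z]
\end{equation}
is an isomorphism $I_\beta\to I_\alpha$.

Let $\cB$ be connected, and let $K$ be a finite $\pi_1\cB$-module. Let $q:Y\to\cB$ have fiber $B^{d-1}K$ and extension class $\omega\in Z^d(\cB,K)$. This means that there is a cochain $b\in C^{d-1}(Y,K)$, the $(d-1)$-form gauge field, which restricts to the fundamental class on the fiber and obeys $\delta b=\omega$.

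As shown in appendix~\ref{app:cohom}, every choice of discrete torsion on $Y$ is cohomologous to
\begin{equation}\label{eq:alpha}
\alpha=\lambda\cup b+\nu,\qquad\lambda\in Z^1(\cB,\hat K),\quad
\nu\in C^d(\cB,\RZ),\quad\delta\nu=\lambda\cup\omega .
\end{equation}
For 2-groups in three dimensions, this parametrization goes back to \cite{KT}.

The cocycle $\lambda$ defines a covering $\pi:\cC\to\cB$ with fiber $\hat K$ and affine monodromy
\begin{equation}\label{eq:affine}
g*\rho \: = \: g\rho+\lambda(g).
\end{equation}
On $\cC$ there is a tautological 0-cochain $\xi$, whose value at the point $\rho$ is $\rho$. It obeys $\delta\xi=-\lambda$. Consequently
\begin{equation}
\beta \: = \: \nu+\xi\cup\omega
\end{equation}
is a cocycle on $\cC$.

\begin{theorem}\label{thm:dt}
For any theory $X$ over $\cB$, and with $\kappa=|K|^{(-1)^{d-1}}$,
\begin{equation}\label{eq:dtrel}
q_*(q^*X\otimes I_\alpha) \: \cong \: E_\kappa\otimes\pi_*(\pi^*X\otimes I_\beta).
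\end{equation}
In particular, let $\cB=BG$ with $G$ finite, so that $\Gamma$ is an extension of $G$ by $B^{d-2}K$. Let $H_\rho$ be the stabilizer of $\rho$ under (\ref{eq:affine}). Then
\begin{equation}\label{eq:dt}
[X/\Gamma]_\alpha \: \cong \: \coprod_{[\rho]\in\hat K/G}E_\kappa\otimes[X/H_\rho]_{\beta_\rho},
\qquad\beta_\rho=(\nu+\rho\circ\omega)|_{H_\rho}.
\end{equation}
If $X_0$ is indecomposable, so is every summand of (\ref{eq:dt}).
\end{theorem}

\begin{proof}
On $Y\times_\cB\cC$ we have $\delta(\xi\cup b)=-\lambda\cup b+\xi\cup\omega$, and so
\begin{equation}
\alpha \: = \: \beta-\delta(\xi\cup b).
\end{equation}
By (\ref{eq:iso}), the pullback of $q^*X\otimes I_\alpha$ to this space is isomorphic to the pullback of $\pi^*X\otimes I_\beta$. Lemma~\ref{lem:descent}(iv) then supplies the system of endpoints
\begin{equation}
u(D,\sigma,\phi) \: = \: X(D,\pi\sigma)\otimes\ee\big(\beta(w)-(\xi\cup b)(\partial w)\big)[\partial w],
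\end{equation}
for $w$ a fundamental chain of $D$. Its descended theory is $\pi^*X\otimes I_\beta$.

Over $D$ we may write $\omega=\delta\eta$. Then $b-\eta$ represents the fundamental class of the fiber, so $\deg\phi=b(\partial w)-\omega(w)$. Changing the lift $\sigma$ shifts $\xi$ by a constant $\rho\in\hat K$, and each $\rho$ occurs once. This multiplies $u$ by $\ee(-\rho(\deg\phi))$. Thus $u$ is complete, and Proposition~\ref{prop:rel} gives (\ref{eq:dtrel}).

If $\cB=BG$, the component of $\cC$ through $\rho$ is $BH_\rho$, and $\beta$ restricts to $\beta_\rho$ there. Pushing forward to a point gives (\ref{eq:dt}). The last statement is Theorem~\ref{thm:main} applied to $H_\rho$, for which $A=0$.
\end{proof}

For $d=3$ the Euler term is trivial. The case $\alpha=0$ of (\ref{eq:dt}) is then the conjecture of \cite{PLS}. If $G$ also acts trivially on $K$, it is (\ref{eq:prsv}). For $d>3$ we obtain the conjecture of \cite[section 6.1]{PRSV}, together with its Euler counterterm. For $d=3$, $X$ trivial and closed manifolds, we recover the invariants in \cite{FB}.

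\subsection{Equivalences between 2-group orbifolds}

Fix $d=3$ and a finite group $G$. A pair $(\Gamma,\alpha)$ as above assigns the weight $q_*I_\alpha(M,x)$ to a $G$ bundle $x$ on a closed three-manifold $M$. The partition function of $[X/\Gamma]_\alpha$ is the sum over bundles of this weight times $X(M,x)$, with the usual symmetry factors.

\begin{proposition}\label{prop:equiv}
Two pairs $(\Gamma,\alpha)$ give the same weights on all closed three-manifolds if and only if their lists of universes $(H_\rho,[\beta_\rho])$ agree up to order and conjugation. In that case their orbifolds are isomorphic for every $X$.
\end{proposition}

\begin{proof}
The list determines $\cC\to BG$ and $[\beta]$. By Theorem~\ref{thm:dt} it therefore determines the weights and the orbifolds.

The converse is a version of Burnside's method of marks. Let $M$ be connected, and let $x$ come from a map $M\to BH$, $H\subset G$, that is surjective on fundamental groups. If $z\in H_3(BH,\bZ)$ is the image of $[M]$, then by (\ref{eq:dtrel}) the weight is
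\begin{equation}
\sum_{\rho\,:\,H\subset H_\rho}\ee(\beta_\rho(z)).
\end{equation}
Every $z$ arises this way. It is represented by an oriented three-manifold, which connected sums make connected. Further connected sums with $S^1\times S^2$ make the map surjective on $\pi_1$.

Now $H^3(H,\RZ)$ is the character group of $H_3(BH,\bZ)$, and characters are linearly independent. So for each pair $(H,[\beta'])$, the weights determine the number of $\rho$ with $H\subset H_\rho$ and $[\beta_\rho|_H]=[\beta']$. By downward induction on $H$, they determine the number with $H_\rho=H$ and $[\beta_\rho]=[\beta']$. An orbit consists of $[G:H_\rho]$ points with conjugate data, so this determines the list.
\end{proof}

\subsection{Example: central extensions}

Take $d=3$, $\alpha=0$, and $G$ acting trivially on $K$. The classes $\rho\circ\omega$ run over the annihilator of the kernel of
\begin{equation}
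\omega_*:H_3(BG,\bZ)\longrightarrow K,
\end{equation}
each with the same multiplicity. Two central extensions are therefore equivalent in the sense of Proposition~\ref{prop:equiv} exactly when they have the same $|K|$ and the same $\ker\omega_*$.

For $G=K=\bZ_2$, the two extensions are inequivalent. With $X$ trivial, their partition functions on ${\mathbb{RP}}^3$ are $2$ and $1$. The equivalence suggested in \cite[section 4.3]{PRSV} thus holds for $T^3$ partition functions, but not for the theories.

On the other hand, take $G=(\bZ_2)^2$ and $K=\bZ_2$, and let $s,t$ be a basis of $H^1(G,\bZ_2)$. The nonzero class $\omega=s^2t+st^2={\rm Sq}^1(st)$ is the reduction of an integral torsion class, so $\omega_*=0$. This non-split 2-group gives two copies of $[X/G]$ for every $X$, just as the split one does.

\subsection{Example: $G=S_3$, $K=\bZ_6$}

Take $d=3$ and $\omega=\nu=0$, and let $S_3$ act on $\bZ_6$ by the sign. Without discrete torsion, the orbits on $\hat K=\bZ_6$ are $\{0\}$, $\{3\}$, $\{\pm1\}$ and $\{\pm2\}$. Hence
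\begin{equation}
[X/\Gamma] \: \cong \: [X/S_3]\amalg[X/S_3]\amalg[X/\bZ_3]\amalg[X/\bZ_3].
\end{equation}

Now realize $S_3$ as the group of maps $\rho\mapsto\pm\rho+m$ of $\bZ_6$, with $m$ even for the plus sign and odd for the minus sign. Then $\lambda(g)=m$ is a cocycle, and the affine action is free and transitive. Hence
\begin{equation}
[X/\Gamma]_{\lambda\cup b} \: \cong \: X .
\end{equation}
Although all of $B\bZ_6$ acts trivially, there is only one universe, and the nonabelian gauging has been undone.

\subsection{Example: gauged one-form symmetries}

Let $X$ be a three-dimensional theory with a non-anomalous one-form symmetry group $Q$. Gauge $BQ'$ for a surjection $Q'\to Q$ of finite abelian groups with kernel $K$. Here $\cB=B^2Q$ is simply connected, and $H^3(B^2Q,\RZ)=0$ by appendix~\ref{app:cohom}. Theorem~\ref{thm:dt} gives
\begin{equation}
[X/BQ'] \: \cong \: \coprod_{\rho\in\hat K}[X/BQ].
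\end{equation}
For any functorial realization of Chern-Simons theory, this is the decomposition proposed in \cite[section 7]{PRSV} and \cite{PS}. On oriented manifolds the discrete theta angles in that proposal are trivial, and all of the universes are isomorphic.

\section{Conclusions}

We have classified the universes of orbifolds by finite higher groups in dimension at least three. Starting from an indecomposable theory, the only source of decomposition is the trivially-acting part of the $(d-2)$-form symmetry. The universes are the orbits of the zero-form symmetry on the possible ways of ending the corresponding lines.

Our results concern theories that satisfy the axioms of section~\ref{sect:review}; we have not constructed any particular sigma model. We have also not treated orientifolds, noninvertible symmetries, or extensions of the theory to corners. For orientifolds we expect orientation reversal to act on $P$ as well, which would be interesting to work out.

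\appendix

\section{Projectors}\label{app:proj}

In this appendix we prove Lemma~\ref{lem:proj}.

Summing (\ref{eq:orth}) over $\sigma'$ and using (\ref{eq:sum}) shows that $e$ is preserved by annuli. Given $x:M\to\cB$, we can therefore insert $e$ at any points of the covering $x^*\cC$ that lie over distinct interior points of $M$. The amplitude is locally constant in these points, and since $d>1$ they can be moved past one another. By (\ref{eq:orth}), two nearby insertions merge if they are on the same sheet, and give zero otherwise.

An insertion in a component of $x^*\cC$ of degree greater than one gives zero. To see this, split it into two insertions and carry one around a loop to another sheet. The components of degree one are the lifts of $x$ on components of $M$. Inserting (\ref{eq:sum}) in each component of $M$ thus gives
\begin{equation}\label{eq:A1}
S(M,x) \: = \: \sum_\sigma S^e(M,\sigma).
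\end{equation}
Moving insertions to the gluing hypersurface gives
\begin{equation}\label{eq:A2}
S^e(M',\sigma')\,S^e(M,\sigma) \: = \: S^e(M'\circ M,\sigma'\cup\sigma)
\end{equation}
if the lifts agree there, and zero if they do not.

The right sides of (\ref{eq:Pi}) are compatible as $t$ varies, so by (\ref{eq:cont}) they define $\Pi_\sigma$. We claim that
\begin{equation}\label{eq:A3}
S^e(M,\sigma)\Pi_{\sigma_0}=\delta_{\sigma|_{\Sigma_0},\sigma_0}S^e(M,\sigma),
\qquad
\Pi_{\sigma_1}S^e(M,\sigma)=\delta_{\sigma|_{\Sigma_1},\sigma_1}S^e(M,\sigma).
\end{equation}
For the first identity, cut an incoming collar off $M$, place the insertions outside it, and use (\ref{eq:A2}). For the second, compose with $U_t$ and use (\ref{eq:A2}) again.

Taking $M$ to be a cylinder in (\ref{eq:A1}) and (\ref{eq:A3}) shows that the $\Pi_\sigma$ are orthogonal projectors with sum one. The first identity in (\ref{eq:A3}), for all $M$, characterizes them. They are therefore independent of the collar, natural, flat, and multiplicative under disjoint union. Their images inherit continuity, and by (\ref{eq:A2}) and (\ref{eq:A3}) they form a theory $S'$. Finally, (\ref{eq:A1}) is formula (\ref{eq:push}) for $\pi_*S'$.\qed

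\section{Homotopy theory of punctured lifts}\label{app:homotopy}

In this appendix we prove Lemma~\ref{lem:descent}.

\subsection{Independence of the lift}

Triangulate $M$, and let $M^\circ$ be the complement of a small round disc in each $d$-simplex. It deformation retracts onto the $(d-1)$-skeleton. Since $F$ is $(d-2)$-connected, any lift on $\partial M$ extends over that skeleton, and hence over $M^\circ$. So punctured lifts exist.

Two operations leave the amplitude unchanged. One is a homotopy of the lift relative to $\partial M$, by flatness. The other is any change of the punctures and the lift inside a disc that keeps the lift on the boundary of that disc fixed, by (\ref{eq:end}). In particular, we may shrink punctures and add new ones.

Given two punctured lifts, choose the triangulation so fine that every puncture of either lift contains a $d$-simplex. After shrinking and adding punctures, both are lifts on the same $M^\circ$. Since $\pi_jF=0$ for $j\leq d-2$, a homotopy relative to $\partial M$ makes them agree on the $(d-2)$-skeleton. We can then pass from one to the other by changing the lift on one interior $(d-1)$-simplex at a time, extending to $M^\circ$ at each step.

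Consider one such step. Take an arc that crosses this face and joins the punctures in the two adjacent $d$-simplices. The complement in $M^\circ$ of a thin tube around the arc deformation retracts onto the skeleton with the open face removed. After a homotopy, the two lifts therefore agree outside the tube. The tube and the two punctures lie in a disc that meets no other puncture. The step is thus an operation of the second kind, which proves (i).

\subsection{The descended theory}

By (i), the amplitudes $W$ compose under gluing, multiply under disjoint union, and equal $T(M,\Phi)$ when there is an unpunctured lift $\Phi$. They are flat in $(x,\phi_0,\phi_1)$, because a punctured lift can follow any homotopy of these data.

The amplitudes $W(\Sigma\times[0,t],x;\phi',\phi)$ are compatible as $t$ varies. By (\ref{eq:cont}) they define $\tau_{\phi'\phi}$, with $\tau_{\phi\phi}=1$. Cutting off an incoming collar, and composing with an outgoing one, gives respectively
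\begin{align}
W(M,x;\phi_1,\phi_0')\,\tau_{\phi_0'\phi_0}&=W(M,x;\phi_1,\phi_0),\\
\tau_{\phi_1'\phi_1}\,W(M,x;\phi_1,\phi_0)&=W(M,x;\phi_1',\phi_0).
\end{align}
For a cylinder, the first identity is the composition law for $\tau$. This proves (ii). The first identity also characterizes $\tau$, which is therefore independent of the collar, natural, flat, and multiplicative.

Lifts on $\Sigma$ always exist. For any one of them, evaluation $s\mapsto s(\phi)$ is an isomorphism $\bar T(\Sigma,x)\to T(\Sigma,\phi)$. Its inverse sends $v$ to the flat section $\phi'\mapsto\tau_{\phi'\phi}v$. Parallel transport in $x$ is defined by lifting paths, and it is independent of the lift because $\tau$ is flat.

By (ii), the $W$'s give well-defined amplitudes on $\bar T$. The axioms follow from those for $T$, and evaluation is an isomorphism $q^*\bar T\to T$. This proves (iii).

In (iv), equation (\ref{eq:end}) is the gluing law for $X$. There $W=X(M,x)$ and $\tau=1$, so $\bar T\cong X$.\qed

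\section{Some results in cohomology}\label{app:cohom}

In this appendix we derive (\ref{eq:alpha}). Let $F=B^{d-1}K$. Since $d-1\geq2$, the Hurewicz map $\pi_dF\to H_d(F,\bZ)$ is onto, so $H_d(F,\bZ)=0$. In degrees at most $d$, the reduced cohomology of $F$ with coefficients in $\RZ$ therefore consists only of $\hat K$, in degree $d-1$.

The relative cohomology $H^*(q)$ is computed by pairs $(f,h)\in C^n(\cB)\oplus C^{n-1}(Y)$, with differential $(f,h)\mapsto(\delta f,f-\delta h)$. The pair $(\omega,b)$ is a $K$-valued cocycle that restricts to the fundamental class on each fiber. In the relative Serre spectral sequence, the rows up to $d+1$ vanish except for row $d$. Cup product with $(\omega,b)$ thus gives an isomorphism
\begin{equation}
H^1(\cB,\hat K)\longrightarrow H^{d+1}(q,\RZ),\qquad
\lambda\longmapsto(\lambda\cup\omega,-\lambda\cup b).
\end{equation}

If $\alpha$ is a $d$-cocycle on $Y$, then $(0,-\alpha)$ is a relative cocycle. Hence, for some $\lambda$, $\nu$ and $h$,
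\begin{equation}
(0,-\alpha) \: = \: (\lambda\cup\omega,-\lambda\cup b)-(\delta\nu,\nu-\delta h).
\end{equation}
This says that $\delta\nu=\lambda\cup\omega$ and $\alpha=\lambda\cup b+\nu-\delta h$, as claimed.

\end{document}
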